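\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Tr}{\mathrm{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bt}{\mathrm{t}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Atree}{\mathcal{A}_{\mathrm{tree}}}
\newcommand{\Afor}{\mathcal{A}_{\mathrm{forest}}}
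\newcommand{\Rfor}{\mathcal{R}_{\mathrm{forest}}}
\newcommand{\Rhon}{\mathcal{R}_{\mathrm{honest}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal Convergence Rates of Oblique Trees and Forests\\ for Ridge Function Libraries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oblique regression trees, which split on linear combinations of the covariates, have been proposed as an interpretable substitute for shallow neural networks. On the library of ridge expansions that both methods target, oblique CART is known to converge at the rate $1/\log n$, and at a rate close to that of a network under conditions on the fitted tree. We determine the limits of trees and forests on this library, whatever algorithm builds them. With $N$ leaves in dimension $p$, the worst-case squared approximation error of the best oblique tree has exact order $N^{-2/p}$ for fixed $p$, and exact order $1/\log N$ once $p\geq\log N$. Averaging any number of trees changes neither order. As a consequence, the minimax risk over all oblique forests, including fully grown and globally optimized ones, has exact order $1/\log n$ for $\log n\leq p\leq n/\log^2 n$, whereas networks attain $\sqrt{p/n}$. In fixed dimension $p\geq2$, the minimax risk over honest forests has exact order $n^{-2/(p+2)}$, and no forest escapes the curse of dimensionality, even for noiseless data and a uniform design. We also give a greedy tree, with one hyperplane per level, that attains the first rate exactly and the second up to a logarithm, with no conditions on the fitted partition. The main lower bound rests on a design under which every hyperplane reveals at most one of many hidden bits.
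\end{abstract}

\section{Introduction}

An oblique decision tree and a single hidden layer neural network are assembled from the same parts. Each evaluates a collection of linear threshold functions. The network adds up the answers, while the tree uses each answer to choose its next question. A prediction made by the tree is easier to explain, and so it is natural to ask how much accuracy is given up by preferring it. Experiments suggest that the loss is often small \citep{bertsimas2019}, and trees are routinely trained to imitate fitted networks \citep{frosst2017}.

\citet{cck2024}, henceforth CCK, placed this comparison on a mathematical footing. They considered regression functions that are sums of ridge functions with bounded total variation, a library on which networks have risk of order $\sqrt{p/n}$. They proved that oblique CART has risk $O(1/\log n)$, even when the dimension $p$ is nearly as large as the sample size $n$. Under two further assumptions on the fitted partition, they obtained a polynomial rate that can approach that of a network. Their work leaves three questions open. Is the logarithmic rate optimal? Can some oblique tree match a network over the whole library? And do forests, for which they obtained the same bound as for one tree, do better?

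In this paper, we answer these questions for all tree-building algorithms at once. The table gives the worst-case risk over the unit ball of the library.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
 & fixed $p\geq 2$ & $\log n\leq p\leq n^{1-\zeta}$, $\zeta>0$\\
\hline
Shallow network (known) & $\lesssim n^{-1/2}$ & $\lesssim\sqrt{p/n}$\\
Oblique CART (CCK) & $\lesssim 1/\log n$ & $\lesssim 1/\log n$\\
Best honest forest (Theorem~\ref{thm:minimax}) & $\asymp n^{-2/(p+2)}$ & $\asymp 1/\log n$\\
Best forest of any kind (Theorem~\ref{thm:minimax}) & $\gtrsim n^{-2/p}$ & $\asymp 1/\log n$\\
Level-wise greedy tree (Theorem~\ref{thm:oracle}) & $\lesssim n^{-2/(p+2)}\log n$ & $\asymp 1/\log n$\\
\hline
\end{tabular}
\end{center}

In high dimensions, then, a single oblique CART tree is already rate optimal among all trees and forests. Global optimization, pruning and bagging cannot improve its worst-case rate, and all of them need exponentially more data than a network to reach a given accuracy. In fixed dimension the logarithmic rate can be improved, but the exponent deteriorates with $p$.

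\subsection{Background and Prior Work}

Suppose $(y_i,\bx_i)$, $1\leq i\leq n$, are independent copies of $(y,\bx)\in\R\times[0,1]^p$, and write $\mu(\bx)=\E[y\mid\bx]$. An \emph{oblique tree} \citep{breiman1984} is a finite binary tree in which each internal node sends $\bx$ left or right according to whether it lies in a half-space $H=\{\bx:\ba^\Tr\bx\leq b\}$. Its leaves $\bt$ are convex sets that partition the input space, and it outputs a constant on each. Usually this constant is the average response in the leaf. A \emph{forest} \citep{breiman2001} averages the outputs of many trees.

The $1/\log n$ rate was first proved for axis-aligned CART and additive models by \citet{klusowski2024}. Polynomial rates for greedy trees have been obtained under conditions guaranteeing that each split makes enough progress \citep{chi2022,mazumder2023,chi2025}. Other positive results concern globally optimal axis-aligned trees \citep{xu2026} and partitions generated at random \citep{mourtada2020,oreilly2024}. \citet{zhan2022} prove consistency of oblique trees and forests for general regression functions, and obtain faster rates for boosted trees.

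The closest lower bound is due to \citet{tan2022}. They show that a single honest axis-aligned tree has risk at least of order $n^{-2/(p+2)}$ on additive models with $p$ active coordinates, and they identify averaging within leaves as the cause. Their argument uses the rectangular shape of the leaves. Its basic example, a linear function, is easy for an oblique tree. Lower bounds for forests are known for non-adaptive splits \citep{lin2006} and for greedy axis-aligned splits on binary features \citep{tan2024}. Leaves of general convex shape can be more efficient than rectangles: $N$ convex cells approximate any twice continuously differentiable function with squared error $O(N^{-4/(p+1)})$ \citep{davydov2020}. We are not aware of earlier sharp lower bounds on the ridge library for arbitrary oblique trees, or for averages of them. The reverse problem of approximating a tree by a network is studied by \citet{kumar2026}.

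\subsection{Ridge Expansions}\label{sec:ridge}

We use the library of CCK. Let $\mathcal{G}$ consist of the finite sums $g(\bx)=\sum_k g_k(\ba_k^\Tr\bx)$ in which each $g_k$ has finite total variation over the range of $\ba_k^\Tr\bx$. Let $\mathcal{F}$ be the closure of $\mathcal{G}$ in $L_2(\Prob_\bx)$. The norm $\|f\|_{\cL_1}$ is the infimum of those $V$ for which $f$ is an $L_2(\Prob_\bx)$ limit of such sums whose total variations add up to at most $V$. The functions of finite norm include additive models of bounded variation, projection pursuit models with components of bounded variation, and the Fourier class of \citet{barron1993}.

A \emph{network of weight at most $V$} is a function
\begin{equation}\label{eq:network}
g=w_0+\sum_{k=1}^M w_k\Ind_{H_k},\qquad \sum_{k=1}^M|w_k|\leq V,
\end{equation}
where the $H_k$ are half-spaces and $M$ is arbitrary. If $\|f\|_{\cL_1}\leq V$, then $f$ is an $L_2(\Prob_\bx)$ limit of such networks. To see this, use the Jordan decomposition to write each $g_k$ as a difference of monotone functions, and approximate each of these uniformly by a step function of no greater variation.

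\section{Main Results}\label{sec:main}

We begin with approximation, since the statistical limits in Section~\ref{sec:forests} derive from it. All proofs are in the appendices.

\subsection{Notation and Assumptions}

The norm and inner product of $L_2(\Prob_\bx)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, their empirical versions are $\|\cdot\|_n$ and $\langle\cdot,\cdot\rangle_n$, and $\|\cdot\|_\infty$ is the essential supremum under $\Prob_\bx$. The response vector is $\by$, and $|\cdot|$ applied to a vector is its Euclidean length. The letters $c$ and $C$ denote positive absolute constants, and $c_p$ and $C_p$ depend only on $p$. Their values may change between occurrences. Throughout, $n\geq2$ and $N\geq2$.

Let $\cT_N$ be the set of functions that are constant on the leaves of some oblique tree with at most $N$ leaves. Depth is unrestricted. Let $\cT_N(\beta)$ be the subset with all leaf values in $[-\beta,\beta]$. We define the \emph{effective dimension}
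\[
s=s(N,p)=\min\{p,\lfloor\log_2N\rfloor\}.
\]
Any $K$ half-spaces divide $\R^p$ into at most
\begin{equation}\label{eq:cells}
\Phi_p(K)=\sum_{j=0}^p\binom{K}{j}
\end{equation}
cells. We have $\Phi_p(K)\leq2^K$, and $\Phi_p(K)\leq(eK/p)^p$ when $K\geq p$. Our statistical results use one assumption.

\begin{assumption}[Bounded response]\label{as:bounded}
$|y|\leq1$ almost surely.
\end{assumption}

\subsection{Approximation Rates for Trees and Forests}

The worst-case errors of the best tree and of the best average of trees are
\begin{align*}
\Atree(N,p)&=\sup_{\Prob_\bx,\;\|f\|_{\cL_1}\leq1}\ \inf_{h\in\cT_N}\|f-h\|^2,\\
\Afor(N,p)&=\sup_{\Prob_\bx,\;\|f\|_{\cL_1}\leq1}\ \inf_{h\in\conv\cT_N(\|f\|_\infty)}\|f-h\|^2,
\end{align*}
where $\Prob_\bx$ ranges over distributions on $[0,1]^p$. The convex hull allows any number of trees, chosen jointly and with full knowledge of $f$. The bound $\|f\|_\infty$ on the leaf values holds whenever a leaf outputs a weighted average of values of $f$. It is what distinguishes a forest from a boosted ensemble, since without it every network \eqref{eq:network} would be an average of two-leaf trees.

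\begin{theorem}[Approximation rates in every dimension]\label{thm:approx}
For all $N\geq2$ and $p\geq1$, with $s=s(N,p)$,
\begin{equation}\label{eq:approx}
\frac{c\,N^{-2/s}}{\min\{s^2,\log N\}}\ \leq\ \Afor(N,p)\ \leq\ \Atree(N,p)\ \leq\ \frac{C\,N^{-2/s}}{s}.
\end{equation}
In particular, both errors have exact order $N^{-2/p}$ for fixed $p$, and exact order $1/\log N$ uniformly over $p\geq\log N$. The lower bound is witnessed by an additive function of $s$ coordinates.
\end{theorem}

Between the two regimes, the outer terms of \eqref{eq:approx} differ by a factor of order $\min\{s,(\log N)/s\}\leq\sqrt{\log N}$. This factor disappears if model size is measured by the logarithm of the number of leaves.

\begin{corollary}[Leaves needed to imitate a network]\label{cor:leaves}
Let $N(\epsilon,p)$ be the least $N\geq2$ with $\Atree(N,p)\leq\epsilon^2$. For all $p\geq1$ and $0<\epsilon\leq1$,
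\[
c\,p\log\Big(1+\frac1{p\epsilon^2}\Big)\ \leq\ \log N(\epsilon,p)\ \leq\ C\,p\log\Big(1+\frac1{p\epsilon^2}\Big).
\]
The same holds with $\Afor$ in place of $\Atree$.
\end{corollary}

This is the cost of distilling a network into a tree when synthetic data and computation are unlimited. For example, if $p\leq n^{1/4}$, then preserving the accuracy $\epsilon^2=\sqrt{p/n}$ of a fitted network takes $n^{\Theta(p)}$ leaves in the worst case.

\begin{remark}[Connection to random sampling]
The tree behind the upper bound asks about half-spaces sampled from a network that approximates $f$. For fixed $p$, the exponent is familiar from cuttings of hyperplane arrangements \citep{chazelle1990}. To obtain the dependence on $p$, we combine Maurey's sampling argument, with a variance reduction in the spirit of \citet{makovoz1996}, and a conditional variance bound of \citet{haussler1995}.
\end{remark}

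\subsection{Reduction of Oblique Splits to Single Bits}\label{sec:bits}

To handle all forests together, we look for a function that correlates poorly with every tree. Correlation is linear, so such a bound survives averaging.

\begin{definition}\label{def:hard}
A pair $(\Prob_\bx,f)$ is \emph{$N$-hard} if $\|f\|_{\cL_1}\leq1$, $\|f\|_\infty\leq1/2$, and
\begin{equation}\label{eq:hard}
\langle f,h\rangle\leq\tfrac34\|f\|^2\qquad\text{for all }h\in\cT_N(\|f\|_\infty).
\end{equation}
\end{definition}

For such a pair, every $h\in\conv\cT_N(\|f\|_\infty)$ satisfies $\langle f,f-h\rangle\geq\|f\|^2/4$. Also, truncating the values of a tree at $\pm\|f\|_\infty$ cannot increase its error. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:harderror}
\|f-h\|^2\geq\tfrac1{16}\|f\|^2\qquad\text{for all }h\in\cT_N\cup\conv\cT_N(\|f\|_\infty).
\end{equation}

The obstacle to building hard pairs is that one oblique split can aggregate many coordinates. On the Boolean cube, for instance, it computes a majority or a conjunction. We remove this ability by storing each bit at its own random order of magnitude. Fix positive integers $m$ and $r$, and a large number $L$. For a grid point $\bk\in\{1,\dots,r\}^m$ and bits $\bxi\in\{-1,1\}^m$, define $\bz\in\R^m$ by
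\begin{equation}\label{eq:design}
z_j=k_j+\xi_jS_j,\qquad S_j=e^{-LU_j},
\end{equation}
where the $U_j$ are independent and $U_j$ is uniform on $[2j-1,2j]$.

\begin{lemma}[Oblique splits read single bits]\label{lem:bits}
Given $m$, $r$ and $N$, there is an $L\geq1$ with the following property. For every oblique tree on $\R^m$ with at most $N$ leaves, the scales $\bS=(S_1,\dots,S_m)$ satisfy both statements below with probability at least $7/8$.
\begin{enumerate}
\item[(a)] For every $\bk$ and every internal node, the branch taken by $\bz$ either does not depend on $\bxi$, or is determined by a single bit $\xi_j$. In the second case we say that the node \emph{reads} $j$.
\item[(b)] Let $\Lambda(\bk,\bxi)$ be the set of indices read along the path of $\bz$. For every $\bxi$ and every $\Lambda\subseteq\{1,\dots,m\}$,
\[
\#\{\bk:\Lambda(\bk,\bxi)=\Lambda\}\leq N\,r^{m-|\Lambda|}.
\]
\end{enumerate}
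\end{lemma}

Part (a) converts an oblique tree into an ordinary Boolean decision tree, much as simulation theorems do for communication protocols \citep{raz1999}. Part (b) says that each additional bit read at a typical grid point multiplies the required number of leaves by about $r$. We obtain Theorem~\ref{thm:approx} by taking $f$ to be a two-valued function of $\sum_j\xi_j$ whose value remains uncertain until most of the bits have been read.

\subsection{Uniform Design}

The design \eqref{eq:design} is highly irregular. The next result shows that the exponent in Theorem~\ref{thm:approx} is not a product of this irregularity.

\begin{theorem}[Lower bound for the uniform design]\label{thm:uniform}
Let $\Prob_\bx$ be uniform on $[0,1]^p$. For every $N\geq2$ there is a trigonometric polynomial $f$ such that $(\Prob_\bx,f)$ is $N$-hard and
\[
\|f\|^2\geq c\,s^{-C}N^{-2/s},\qquad s=s(N,p).
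\]
\end{theorem}

By \eqref{eq:harderror}, the worst-case error under the uniform design is still of order $N^{-2/p}$ for fixed $p$, and it decays at most like a power of $1/\log N$ for $p\geq\log N$.

This limits the scope of the fast rates in CCK. Their Assumptions 3 and 4 involve constants $A$, $V$ and $q>2$. For bounded responses, their Theorem 4 then bounds the risk of the depth $K$ tree by
\begin{equation}\label{eq:cckfast}
\frac{2AV^2}{4^{(K-1)/q}}+C\,\frac{2^{K}p\log n}{n}.
\end{equation}
The resulting rate is comparable to that of a network when $q$ is close to $2$.

\begin{corollary}[The exponent cannot be dimension-free]\label{cor:q}
Fix $p$, $A$, $V$ and $q>0$. Suppose that some method of building oblique trees of depth $K$ has risk at most \eqref{eq:cckfast} for all $K$ and $n$, whenever $\bx$ is uniform, $\|\mu\|_{\cL_1}\leq1$ and Assumption~\ref{as:bounded} holds. Then $q\geq p$.
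\end{corollary}

\section{Fast Convergence Rates for a Greedy Tree}\label{sec:greedy}

The upper bound in Theorem~\ref{thm:approx} uses a ridge expansion of the target. We now show that a top-down procedure, using only the data, comes within a logarithm of it.

\subsection{Computational Framework}

Fix a slackness parameter $\kappa\in(0,1]$. For a tree $T$, let $\muhat(T)$ output the average response in each leaf. Let $T_0$ consist of the root alone. Given $T_{k-1}$, form the residuals $\br=\by-\muhat(T_{k-1})$ and select any half-space $H_k$ with
\begin{equation}\label{eq:greedy}
\langle\br,\Ind_{H_k}\rangle_n^2\geq\kappa\max_H\,\langle\br,\Ind_H\rangle_n^2.
\end{equation}
Obtain $T_k$ by splitting, along $H_k$, every leaf that has observations on both sides of it. We call $T_K$ the \emph{level-wise tree} of depth $K$.

The procedure differs from oblique CART in two ways. All nodes at one level share a split, as in oblivious trees \citep{kohavi1995}, so that the number of leaves $|T_K|$ is at most $\Phi_p(K)$. And the split maximizes a covariance instead of the decrease in squared error, a choice studied for axis-aligned trees by \citet{zhang2026}. The search in \eqref{eq:greedy} is polynomial in $n$ for fixed $p$ and remains combinatorial in general, but it is carried out once per level instead of once per node.

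\subsection{Training Error Bound}

Let $w(\bt)$ be the fraction of observations in the leaf $\bt$, and define the entropy
\[
\Ent(T)=\sum_{\bt\in T}w(\bt)\log_2\frac1{w(\bt)}\leq\log_2|T|.
\]

\begin{lemma}[Training error bound for the level-wise tree]\label{lem:training}
For every data set, every network $g$ of weight at most $V$, and every $K\geq1$,
\[
\|\by-\muhat(T_K)\|_n^2\leq\|\by-g\|_n^2+\frac{V^2\Ent(T_K)}{\kappa K^2}.
\]
\end{lemma}

The trivial bound $\Ent(T_K)\leq K$ gives $V^2/(\kappa K)$, which is the guarantee of CCK for oblique CART. For $K\geq p$, however, we have $\Ent(T_K)\leq p\log_2(eK/p)$, and the error decays almost quadratically in $K$ while the number of leaves grows only polynomially. The reason is that a split which adds little entropy is almost a function of the current leaves, so a given covariance with the residuals yields a large gain. \citet{siegel2022} and \citet{li2023} exploit the same effect for the orthogonal greedy algorithm, using metric entropy where we use the Shannon entropy of the partition.

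\subsection{Oracle Inequality}

\begin{theorem}[Oracle inequality for the level-wise tree]\label{thm:oracle}
Under Assumption~\ref{as:bounded}, for every $K\geq1$,
\begin{equation}\label{eq:oracle}
\E\|\mu-\muhat(T_K)\|^2\leq2\inf_{f\in\mathcal F}\bigg\{\|\mu-f\|^2+\frac{\|f\|_{\cL_1}^2\log_2\Phi_p(K)}{\kappa K^2}\bigg\}+C\,\frac{(\Phi_p(K)+Kp)\log n}{n}.
\end{equation}
Moreover, let $\widehat K$ minimize $\|\by-\muhat(T_K)\|_n^2+\lambda(\Phi_p(K)+Kp)(\log n)/n$ over $1\leq K\leq n$, where $\lambda$ is a sufficiently large absolute constant. Then $\E\|\mu-\muhat(T_{\widehat K})\|^2$ is at most the minimum over $1\leq K\leq n$ of the right side of \eqref{eq:oracle}.
\end{theorem}

Suppose $\|\mu\|_{\cL_1}\leq1$ and $\kappa$ is fixed. For fixed $p$, the depth $K=\lceil n^{1/(p+2)}\rceil$ gives risk $O(n^{-2/(p+2)}\log n)$. For any $p\leq n/\log^3n$, the depth $K=\lceil\frac12\log_2n\rceil$ gives risk $O(1/\log n)$. The tree $T_{\widehat K}$ attains both rates, for every design distribution.

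\section{Oblique Random Forests}\label{sec:forests}

We use a definition of a forest that places no restriction on how the splits are chosen.

\begin{definition}
A \emph{forest} is an estimator $\muhat=B^{-1}\sum_{b=1}^B\muhat_b$, possibly depending on external randomness $\Theta$, where $B\geq1$ is arbitrary and each $\muhat_b$ belongs to $\cT_n(\max_i|y_i|)$.

The forest is \emph{honest} if $B$ is non-random and each tree has an index set $I_b\subseteq\{1,\dots,n\}$, determined by $\Theta$ and the covariates, with two properties. First, the partition of tree $b$ depends only on $\Theta$, the covariates and $(y_i)_{i\notin I_b}$. Second, each leaf outputs the average of the $y_i$ with $i\in I_b$ and $\bx_i$ in the leaf, or zero if there are none.
\end{definition}

The first definition covers every method whose leaves are non-empty and output weighted averages of responses. This includes Breiman's forests with axis-aligned or oblique splits, bootstrapping or subsampling, fully grown or pruned trees, and globally optimal trees. The second includes the double-sample trees of \citet{wager2018}, in which a response may shape some trees and be averaged in others.

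\subsection{Minimax Rates for Oblique Forests}

Let $\mathcal M_p$ be the set of distributions of $(y,\bx)$ that satisfy Assumption~\ref{as:bounded} and $\|\mu\|_{\cL_1}\leq1$. Define
\[
\Rfor(n,p)=\inf_{\muhat}\ \sup_{\mathcal M_p}\ \E\|\mu-\muhat\|^2,
\]
with the infimum taken over all forests. Define $\Rhon(n,p)\geq\Rfor(n,p)$ in the same way using honest forests.

\begin{theorem}[Minimax rates for oblique forests]\label{thm:minimax}\leavevmode
\begin{enumerate}
\item[(a)] For all $n\geq2$ and $p\geq1$, with $s=s(n,p)$,
\[
\Rfor(n,p)\geq\frac{c\,n^{-2/s}}{\min\{s^2,\log n\}}.
\]
If the supremum is restricted to the uniform design, the lower bound $c\,s^{-C}n^{-2/s}$ holds. Both bounds hold already for noiseless responses.
\item[(b)] If $\log n\leq p\leq n/\log^2n$, then
\[
\frac{c}{\log n}\leq\Rfor(n,p)\leq\Rhon(n,p)\leq\frac{C}{\log n}.
\]
\item[(c)] For every $p\geq2$,
\[
c_p\,n^{-2/(p+2)}\leq\Rhon(n,p)\leq C_p\,n^{-2/(p+2)},
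\]
and the lower bound holds already for the uniform design.
\end{enumerate}
The upper bounds in (b) and (c) are attained by a single honest tree.
\end{theorem}

By comparison, least squares over networks of bounded weight has risk at most $C\sqrt{p/n}$ on $\mathcal M_p$; see \citet{barron1994}, \citet{bach2017} and \eqref{eq:netrisk} below. To guarantee risk $\epsilon^2$ in dimension $p=\lceil\epsilon^{-2}\rceil$, a network thus needs $O(\epsilon^{-6})$ observations, while every forest needs $\exp(c\,\epsilon^{-2})$. In fixed dimension, networks are polynomially faster than all forests when $p\geq5$, and than all honest forests when $p\geq3$. The rate in (c) is the minimax rate for Lipschitz functions of $p$ variables \citep{gyorfi2002}.

\subsection{Noisy Responses}

Part (a) of Theorem~\ref{thm:minimax} is proved with noiseless data. The obstruction persists at a fixed noise level for single trees, for honest forests, and for subsampled forests of moderate size.

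\begin{theorem}[Lower bounds with noise]\label{thm:noise}
Let $(\Prob_\bx,f)$ be $N$-hard, and let $y=f(\bx)+\varepsilon$, where $\varepsilon=\pm1/2$ with equal probabilities, independently of $\bx$.
\begin{enumerate}
\item[(a)] Every estimator with values in $\cT_N$, and every honest forest whose trees have at most $N$ leaves, has risk at least $\|f\|^2/16$.
\item[(b)] Suppose each tree of a forest has at most $N$ leaves, chosen in any way, and outputs the leaf averages of a subsample of size $n'\geq2$, drawn without replacement and independently of the data. Then the risk is at least
\[
\frac{\|f\|^2}{32}-C\,\frac{Np\log n'}{n'}.
\]
\end{enumerate}
\end{theorem}

Part (b) applies to the oblique forests of CCK, with $N=2^K$. If $p\geq K$ and $2^Kp\leq(n')^{1-\zeta}$ for a fixed $\zeta>0$, then the hard pair from Theorem~\ref{thm:approx} gives a lower bound $c/K$ for all large $n'$. The term $1/K$ in their oracle inequality for forests therefore cannot be improved.

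\section{Conclusion and Future Work}

On the ridge library, the worst-case gap between oblique trees and networks does not come from greedy training, and averaging does not close it. It comes from the number of leaves needed to represent a sum. Ensembles that add trees with unrestricted coefficients are not subject to our lower bounds, and greedy procedures of that kind do reach network-like rates \citep{barron2008}. Our results are minimax statements in which the hard function depends on $N$ or $n$, so they are compatible with good performance of trees on particular targets. Two directions remain.

\subsection{Remaining Gaps}

We have not removed the factor $\min\{s,(\log N)/s\}$ between the two sides of \eqref{eq:approx} when $1\ll p\ll\log N$. For fixed $p$ and forests that are not honest, we have shown only that the minimax exponent lies between $2/(p+2)$ and $2/p$. The exact power of $\log N$ for the uniform design in high dimensions is also unknown.

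\subsection{Depth and Interpretability}

We have measured a tree by its number of leaves, which governs how much data is needed to fill it. The length of an individual explanation is governed by depth. The point location method of \citet{hopkins2020} evaluates a network with $M$ units, with small error probability, by a randomized oblique tree of depth $O(p\log^2p\,\log M)$. A distilled tree can therefore give short explanations although, by Corollary~\ref{cor:leaves}, it may be far too large to display. It would be useful to have practical methods that generate only the path needed for a given input.

\appendix

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:bits}]
Choose $L\geq1$ so large that
\begin{equation}\label{eq:L}
(2+mr)e^{-L}<1\qquad\text{and}\qquad \frac{Nr^m(m+1)^2\log(2m)}{L}\leq\frac18.
\end{equation}
By construction, $S_j\leq e^{-L}$ for all $j$, and $S_j/S_i\leq e^{-L}$ whenever $i<j$. For a split $(\ba,b)$ and a grid point $\bk$, we have
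\[
\ba^\Tr\bz-b=(\ba^\Tr\bk-b)+\sum_{j=1}^ma_j\xi_jS_j.
\]
The terms have magnitudes $\tau_0=|\ba^\Tr\bk-b|$ and $\tau_j=|a_j|S_j$, which do not depend on $\bxi$. Call $\bS$ \emph{generic} if, for every split of the tree and every $\bk$, no two nonzero members of the list $\tau_0,\dots,\tau_m$ have a ratio in $[1/(2m),2m]$. For a given pair of indices $i<j$, a violation confines $U_j$, conditionally on the other scales, to an interval of length $2\log(2m)/L$. There are fewer than $N$ splits, $r^m$ grid points, and $m(m+1)/2$ pairs. By \eqref{eq:L}, $\bS$ is generic with probability at least $7/8$. Fix a generic $\bS$.

\emph{Part (a).} If all the $\tau_j$ vanish, or if $\tau_0$ is the largest, then the sign of $\ba^\Tr\bz-b$ does not depend on $\bxi$. Otherwise the largest is $\tau_j>0$ for some $j\geq1$. The other $m$ magnitudes sum to at most $\tau_j/2$, so that
\begin{equation}\label{eq:read}
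0<\operatorname{sign}(a_j\xi_j)\,(\ba^\Tr\bz-b)\leq2|a_j|e^{-L}.
\end{equation}
In this case the node reads $j$. Since $\tau_i\leq\tau_j$, we also have
\begin{equation}\label{eq:smallcoef}
|a_i|\leq|a_j|\,S_j/S_i\leq|a_j|e^{-L}\qquad\text{for }1\leq i<j.
\end{equation}

\emph{Part (b).} Fix $\bxi$, $\Lambda$ and a leaf. Consider the grid points $\bk$ for which $\bz$ lies in this leaf and $\Lambda(\bk,\bxi)=\Lambda$. It suffices to show that such a point is determined by $(k_j)_{j\notin\Lambda}$.

Suppose instead that two of them, $\bk\neq\bk'$, agree outside $\Lambda$. Let $\bz$ and $\bz'$ be the corresponding inputs, so that $\bz'-\bz=\bk'-\bk$. Let $j$ be the largest index with $k_j\neq k_j'$. Then $j\in\Lambda$. After exchanging $\bk$ and $\bk'$ if necessary, we have $\xi_j(k_j'-k_j)\leq-1$. Take a node $(\ba,b)$ on the path to the leaf that reads $j$ at $\bk$. Then
\[
\ba^\Tr\bz'-b=(\ba^\Tr\bz-b)+a_j(k_j'-k_j)+\sum_{i<j}a_i(k_i'-k_i).
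\]
By \eqref{eq:read}, \eqref{eq:smallcoef} and \eqref{eq:L},
\[
\operatorname{sign}(a_j\xi_j)\,(\ba^\Tr\bz'-b)\leq|a_j|\big(2e^{-L}-1+mre^{-L}\big)<0.
\]
Comparing with \eqref{eq:read}, we see that this node sends $\bz$ and $\bz'$ in different directions. This contradicts the fact that they reach the same leaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The middle inequality follows by truncating leaf values at $\pm\|f\|_\infty$. The upper bound follows from Lemma~\ref{lem:sampling}, because $f$ is a limit of networks of weight at most one. For the lower bound, by \eqref{eq:harderror}, it suffices to construct an $N$-hard pair with $\|f\|^2\geq cN^{-2/s}/\min\{s^2,\log N\}$.

\emph{Step 1: Construction.} Set $m=s$ and
\[
u=\max\Big\{1,\Big\lfloor\frac{m^2}{2\log_2N}\Big\rfloor\Big\},\qquad
\gamma=\max\{1,\lfloor c_0\sqrt u\rfloor\},\qquad
r=\big\lceil(8\cdot2^mN)^{1/(m-u+1)}\big\rceil,
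\]
where $c_0$ is the constant of Lemma~\ref{lem:urn}. Since $m\leq\log_2N$, we have $u\leq\max\{1,m/2\}$. Let $j_0=\lfloor m/2\rfloor$, and let $\sigma$ be a uniform random sign. Given $\sigma$, draw $\bxi$ uniformly among the vectors with exactly $j_0$ positive entries if $\sigma=-1$, and with exactly $j_0+\gamma$ positive entries if $\sigma=1$. Draw $\bk$ uniformly from the grid, and $\bS$ as in Lemma~\ref{lem:bits}, with $(\sigma,\bxi)$, $\bk$ and $\bS$ independent. Let $\Prob_\bx$ be the law of $\bx=(\bz/(r+1),0,\dots,0)\in[0,1]^p$, where $\bz$ is given by \eqref{eq:design}.

The function $\phi(z)=\sum_{k=1}^r\Ind(k<z\leq k+1/2)$ has total variation $2r$. Since $S_j<1/2$, it satisfies $\phi(z_j)=\Ind(\xi_j=1)$. Hence the additive function
\[
f(\bx)=\frac1{2mr}\bigg(\sum_{j=1}^m\phi\big((r+1)x_j\big)-j_0-\frac\gamma2\bigg)
\]
has $\|f\|_{\cL_1}\leq1$. Almost surely, $f(\bx)=\delta\sigma$ with $\delta=\gamma/(4mr)\leq1/4$.

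\emph{Step 2: The pair is $N$-hard.} Let $h\in\cT_N(\delta)$, regarded as an oblique tree in $\bz$. Let $\mathcal B$ be the event that $\bS$ fails the conclusions of Lemma~\ref{lem:bits}, or that more than $m-u$ distinct bits are read. Conditioning on $(\bS,\bxi)$ and summing part (b) of the lemma over the sets $\Lambda$ with $|\Lambda|\geq m-u+1$, we get
\[
\Prob(\mathcal B)\leq\tfrac18+2^mNr^{-(m-u+1)}\leq\tfrac14.
\]
Let $h'=h(\bx)\Ind_{\mathcal B^c}$. Given $(\bS,\bk)$, the value of $h'$ can be computed by adaptively inspecting at most $m-u$ bits: follow the tree, and return zero if it asks for one more. By inspecting further bits if necessary, we may assume that exactly $m-u$ are seen. Given $(\sigma,\bS,\bk)$, the vector $\bxi$ is exchangeable, so the sequence of values seen has the same law as $(\xi_1,\dots,\xi_{m-u})$. By Lemma~\ref{lem:urn}, the laws of this sequence under $\sigma=1$ and $\sigma=-1$ are within total variation distance $1/2$. Since $h'$ is a function of the sequence and $|h'|\leq\delta$,
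\[
\E[\sigma h'\mid\bS,\bk]=\tfrac12\big(\E[h'\mid\sigma=1,\bS,\bk]-\E[h'\mid\sigma=-1,\bS,\bk]\big)\leq\delta/2.
\]
Therefore $\langle f,h\rangle=\delta\,\E[\sigma h(\bx)]\leq\delta^2/2+\delta^2\Prob(\mathcal B)\leq\frac34\|f\|^2$.

\emph{Step 3: The size of $f$.} We have $m-u+1\geq\max\{1,m/2\}$. Thus $(8\cdot2^m)^{1/(m-u+1)}\leq32$ and
\[
\frac1{m-u+1}-\frac1m\leq\frac{2(u-1)}{m^2}\leq\frac1{\log_2N}.
\]
It follows that $r\leq65N^{1/m}$. Also $\gamma^2\geq cu\geq c\max\{1,m^2/\log N\}$. Hence
\[
\|f\|^2=\frac{\gamma^2}{16m^2r^2}\geq c\,N^{-2/s}\max\Big\{\frac1{s^2},\frac1{\log N}\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leaves}]
Write $t=p\epsilon^2$, and note that $p\log(1+1/t)\geq\log2$. For the upper bound, take $\log_2N=\lceil C_1p\log(1+1/t)\rceil$ with $C_1\geq2$. If $s=p$, then $N^{2/p}\geq(1+1/t)^{C_1}\geq C_1/t$, so $N^{-2/s}/s\leq\epsilon^2/C_1$. If $s<p$, then $C_1\log(1+1/t)<1$, which forces $t\geq1$ and $s\geq C_1p/(2t)=C_1/(2\epsilon^2)$. In both cases \eqref{eq:approx} gives $\Atree(N,p)\leq\epsilon^2$ once $C_1$ is large.

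Conversely, if $\Afor(N,p)\leq\epsilon^2$, then $\epsilon^2\geq cN^{-2/s}/\log N$. If $s<p$, then $N^{-2/s}\geq1/16$, and so $\log N\geq c/\epsilon^2\geq cp\log(1+1/t)$. If $s=p$, then $v=(\log N)/p$ satisfies $v\geq\log2$ and $1/t\leq Cve^{2v}$. This gives $\log(1+1/t)\leq Cv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $1\leq m\leq p$, and let $r$ be a positive integer. Write $\bx'$ for the first $m$ coordinates of $\bx$. With $J=C_0m^4$ and $F$ as in Lemma~\ref{lem:waves}, define
\begin{equation}\label{eq:wavef}
f(\bx)=\delta F(r\bx'),\qquad\delta=\frac1{4mrJ^4}.
\end{equation}
Each of the $J$ ridge functions $\cos(2\pi r\bom_k^\Tr\bx')$ runs through at most $rmJ^3$ periods on the cube, so $\|f\|_{\cL_1}\leq1$. These functions are orthogonal, so $\|f\|^2=\delta^2J/2$. Also $\|f\|_\infty=\delta\|F\|_\infty\leq\delta J\leq1/(4r)$.

Identify each leaf $\bt$ with its intersection with the cube, and ignore leaves of volume zero. Let $\lambda_\bt^2$ be the largest eigenvalue of the covariance matrix of $\bx'$ given $\bx\in\bt$, with unit eigenvector $\bv_\bt$. Call the leaf \emph{long} if $\lambda_\bt\geq J/r$, and \emph{short} otherwise.

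\emph{Step 1: Long leaves.} Given $\bx\in\bt$, the variable $\bom_k^\Tr\bx'$ has a log-concave density $\psi$, because $\bt$ is convex. Its standard deviation is at least $\lambda_\bt|\bom_k^\Tr\bv_\bt|$. A log-concave density on the line is bounded by the reciprocal of its standard deviation \citep[Lemma 5.5]{lovasz2007}, and, being unimodal, it has total variation $2\sup\psi$. If $\bt$ is long and $|\bom_k^\Tr\bv_\bt|>1$, integration by parts therefore gives
\[
\big|\E[\cos(2\pi r\bom_k^\Tr\bx')\mid\bx\in\bt]\big|\leq\frac{\sup\psi}{\pi r}\leq\frac1{\pi r\lambda_\bt}\leq\frac1J.
\]
By Lemma~\ref{lem:waves}, at most $5m$ indices have $|\bom_k^\Tr\bv_\bt|\leq1$. Hence $|\E[f(\bx)\mid\bx\in\bt]|\leq6m\delta$ on every long leaf.

For a tree $h$ with values bounded by $\|f\|_\infty$, let $\rho(h)$ be the total volume of its short leaves on which $h\neq0$. Using $\|F\|_\infty\leq J/(48m)$, we obtain
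\begin{equation}\label{eq:short}
\langle f,h\rangle\leq6m\delta^2\|F\|_\infty+\delta^2J^2\rho(h)\leq\big(\tfrac14+2J\rho(h)\big)\|f\|^2.
\end{equation}

\emph{Step 2: Short leaves.} The differential entropy of $\bx$ given $\bx\in\bt$ is $\log\operatorname{vol}(\bt)$. It is at most the entropy of $\bx'$ given $\bx\in\bt$, since each remaining coordinate lies in $[0,1]$. Gaussian laws maximize entropy for a given covariance, so $\log\operatorname{vol}(\bt)\leq\frac m2\log(2\pi e\lambda_\bt^2)$. A short leaf thus has volume at most $(5J/r)^m$.

Now take $m=s$ and $r=\lceil20J^2N^{1/m}\rceil$. For a tree with at most $N$ leaves, $\rho(h)\leq N(5J/r)^m\leq1/(4J)$, and \eqref{eq:short} gives \eqref{eq:hard}. Finally, $\|f\|^2=1/(32m^2r^2J^7)\geq c\,s^{-46}N^{-2/s}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:q}]
Fix $K\geq p$, and let $y=f(\bx)$ with $f$ from Theorem~\ref{thm:uniform} for $N=2^K$. By \eqref{eq:harderror}, every tree of depth $K$ has error at least $c_p4^{-K/p}$. Letting $n\to\infty$ in \eqref{eq:cckfast} gives $c_p4^{-K/p}\leq2AV^24^{-(K-1)/q}$. This can hold for all large $K$ only if $q\geq p$.
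\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:training}]
Let $R_k=\|\by-\muhat(T_k)\|_n^2-\|\by-g\|_n^2$. This sequence is nonincreasing, so we may assume that $R_0\geq\dots\geq R_K>0$. Fix $1\leq k\leq K$. Let $\Pi$ be the empirical projection onto the functions that are constant on the leaves of $T_{k-1}$, and let $\br=\by-\Pi\by$. As in the analysis of CCK,
\[
\langle\br,g\rangle_n=\|\br\|_n^2-\langle\br,\by-g\rangle_n\geq\tfrac12\big(\|\br\|_n^2-\|\by-g\|_n^2\big)=\tfrac12R_{k-1}.
\]
Since $\br$ is orthogonal to the constants, \eqref{eq:network} and \eqref{eq:greedy} imply that $V>0$ and
\begin{equation}\label{eq:cov}
\langle\br,\Ind_{H_k}\rangle_n^2\geq\frac{\kappa R_{k-1}^2}{4V^2}.
\end{equation}

Let $\psi=\Ind_{H_k}-\Pi\Ind_{H_k}$. Then $\langle\br,\psi\rangle_n=\langle\br,\Ind_{H_k}\rangle_n\neq0$, so $\|\psi\|_n>0$. For $\bt\in T_{k-1}$, let $q_\bt$ be the fraction of its observations that lie in $H_k$. The binary entropy function, in bits, satisfies $\mathrm h(q)\geq4q(1-q)$. By the chain rule for entropy,
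\[
4\|\psi\|_n^2=\sum_{\bt\in T_{k-1}}4w(\bt)q_\bt(1-q_\bt)\leq\sum_{\bt\in T_{k-1}}w(\bt)\,\mathrm h(q_\bt)=\Ent(T_k)-\Ent(T_{k-1})=:d_k.
\]
On the data, $\Pi\by+\alpha\psi$ is constant on the leaves of $T_k$ for every $\alpha\in\R$. Optimizing over $\alpha$ and using \eqref{eq:cov}, we find
\[
R_{k-1}-R_k\geq\frac{\langle\br,\psi\rangle_n^2}{\|\psi\|_n^2}\geq\frac{\kappa R_{k-1}^2}{V^2d_k}.
\]
Dividing by $R_{k-1}R_k\leq R_{k-1}^2$ gives $1/R_k-1/R_{k-1}\geq\kappa/(V^2d_k)$. We sum over $k$ and apply the Cauchy--Schwarz inequality:
\[
\frac1{R_K}\geq\frac\kappa{V^2}\sum_{k=1}^K\frac1{d_k}\geq\frac{\kappa K^2}{V^2\sum_{k=1}^Kd_k}=\frac{\kappa K^2}{V^2\Ent(T_K)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
The function $\muhat(T_K)$ is bounded by one and is constant on the cells cut out by $H_1,\dots,H_K$. Let $\alpha_K=C_2(\Phi_p(K)+Kp)(\log n)/n$, with $C_2$ as in Lemma~\ref{lem:deviation}. By that lemma,
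\begin{equation}\label{eq:dev}
\|\mu-\muhat(T_K)\|^2\leq2\big(\|\by-\muhat(T_K)\|_n^2-\|\by-\mu\|_n^2\big)+\alpha_K+Z_K,
\end{equation}
where $Z_K\geq0$ and $\E Z_K\leq n^{-2}$. For a fixed network $g$ of weight at most $V$, Lemma~\ref{lem:training} and the bound $\Ent(T_K)\leq\log_2\Phi_p(K)$ give
\[
\E\big[\|\by-\muhat(T_K)\|_n^2-\|\by-\mu\|_n^2\big]\leq\|\mu-g\|^2+\frac{V^2\log_2\Phi_p(K)}{\kappa K^2}.
\]
Taking $V=\|f\|_{\cL_1}$ and letting $g\to f$ proves \eqref{eq:oracle}.

For the second claim, we may enlarge $C_2$ so that $\lambda=C_2/2$. Then $\widehat K$ minimizes the right side of \eqref{eq:dev} with $Z_K$ omitted, and $\E Z_{\widehat K}\leq\sum_{K\leq n}\E Z_K\leq1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
For estimators with values in $\cT_N$, apply \eqref{eq:harderror}. For the forests in (a) and (b), each tree has the form $\muhat_b(\bx)=\sum_{i\in I_b}W_{bi}(\bx)y_i$. Here $I_b$ is the set of observations being averaged, and the weights are equal and sum to one over those that lie in the leaf of $\bx$, and are zero otherwise. Decompose
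\begin{equation}\label{eq:decomp}
\muhat_b=h_b+\nu_b,\qquad h_b=\sum_{i\in I_b}W_{bi}\,f(\bx_i),\qquad\nu_b=\sum_{i\in I_b}W_{bi}\,\varepsilon_i,
\end{equation}
and let $h$ and $\nu$ be the averages of $h_b$ and $\nu_b$ over $b$. Almost surely, $h_b\in\cT_N(\|f\|_\infty)$.

If the forest is honest, condition on $\Theta$, the covariates and $(\varepsilon_i)_{i\notin I_b}$. The weights $W_{bi}$ are then fixed, while the $\varepsilon_i$ with $i\in I_b$ remain independent and centered. Hence $\E\langle f,\nu\rangle=0$. By \eqref{eq:hard}, $\E\langle f,f-\muhat\rangle\geq\|f\|^2/4$, and (a) follows from the Cauchy--Schwarz inequality.

In (b), the function $\nu_b\in\cT_N(1)$ is a least squares fit to the sample $(\varepsilon_i,\bx_i)_{i\in I_b}$, whose regression function is zero. Its training error is no larger than that of the zero function. Lemma~\ref{lem:deviation}, applied to this sample, gives $\E\|\nu_b\|^2\leq CNp(\log n')/n'$. By convexity, the same bound holds for $\nu$. Finally, \eqref{eq:harderror} gives
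\[
\tfrac1{16}\|f\|^2\leq\|f-h\|^2\leq2\|f-\muhat\|^2+2\|\nu\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
\emph{Step 1: Lower bounds in (a) and (b).} Take an $n$-hard pair from the proof of Theorem~\ref{thm:approx}, or from Theorem~\ref{thm:uniform}, and let $y=f(\bx)$. Almost surely $\max_i|y_i|\leq\|f\|_\infty$, so every forest lies in $\conv\cT_n(\|f\|_\infty)$. Now \eqref{eq:harderror} gives (a). If $p\geq\log n$, then $s\geq c\log n$ and $n^{-2/s}\geq c$, which gives the lower bound in (b).

\emph{Step 2: Lower bound in (c).} Let $\bx$ be uniform, let $f$ be given by \eqref{eq:wavef} with $m=p$ and with $r$ to be chosen, and let $y=f(\bx)+\varepsilon$ as in Theorem~\ref{thm:noise}. Decompose an honest forest as in \eqref{eq:decomp}. Let $\bx$ be an independent test point. Let $\mathcal E_b$ be the event that the leaf of tree $b$ containing $\bx$ is short and contains some $\bx_i$ with $i\in I_b$. Set $\rho=B^{-1}\sum_b\Prob(\mathcal E_b)$.

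Suppose first that $\rho\leq1/(4J)$. Since $\E\rho(h_b)\leq\Prob(\mathcal E_b)$ and $\E\langle f,\nu\rangle=0$, inequality \eqref{eq:short} gives $\E\langle f,\muhat\rangle\leq\frac34\|f\|^2$. The risk is then at least $\|f\|^2/16=c_pr^{-2}$.

Suppose next that $\rho>1/(4J)$. A convex body in $\R^p$ whose uniform distribution has identity covariance lies within distance $p+1$ of its centroid \citep[Theorem 4.1]{kannan1995}. Hence a short leaf has diameter at most $D=2(p+1)J/r$. Define the local noise sum
\[
Z=\sum_{j=1}^n\varepsilon_j\Ind(|\bx_j-\bx|\leq D),\qquad\text{so that}\qquad\E Z^2\leq\frac{n(2D)^p}4.
\]
Conditioning on $\bx$, $\Theta$, the covariates and $(\varepsilon_i)_{i\notin I_b}$, we see that only diagonal terms contribute to the expectation of $\nu_b(\bx)Z$. Thus
\[
\E[\nu_b(\bx)Z]=\frac14\,\E\sum_{i\in I_b}W_{bi}(\bx)\Ind(|\bx_i-\bx|\leq D)\geq\frac14\Prob(\mathcal E_b).
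\]
Averaging over $b$ and applying the Cauchy--Schwarz inequality gives
\[
\E\|\nu\|^2\geq\frac{\rho^2}{4n(2D)^p}\geq\frac{c_pr^p}n.
\]
Choose $r=\lceil C_pn^{1/(p+2)}\rceil$, with $C_p$ so large that the last expression is at least $r^{-2}$. This choice does not depend on the forest. Since $\|f-h\|\leq2\|f\|_\infty\leq1/(2r)$, the triangle inequality gives $(\E\|f-\muhat\|^2)^{1/2}\geq1/(2r)$.

In both cases the risk is at least $c_pr^{-2}\geq c_pn^{-2/(p+2)}$.

\emph{Step 3: Upper bounds.} Split the sample into halves. On the first half, let $\widehat g$ minimize the squared error over networks of weight at most one with $|w_0|\leq3$. The function $\mu$ is a limit of such networks, because $\|g-\mu\|\leq1$ forces $|w_0|\leq\|g\|+1\leq3$. Half-spaces have VC dimension $p+1$, so their Rademacher complexity is at most $C\sqrt{p/n}$ \citep[Section 8.3]{vershynin2018}. This bound is preserved by absolutely convex combinations and, up to a constant, by composition with the squared loss, which is Lipschitz on a bounded range \citep{bartlett2002}. By symmetrization,
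\begin{equation}\label{eq:netrisk}
\E\|\mu-\widehat g\|^2\leq C\sqrt{p/n}.
\end{equation}

Let $2\leq N\leq n$. Build the random tree of Lemma~\ref{lem:sampling} from $\widehat g$, and let $\Pi$ denote conditional expectation given the leaf. Let $\muhat$ output the leaf averages of the second half, which has size $n_2\geq n/2$. This is an honest tree. Given the partition, the number $n_\bt$ of second-half observations in a leaf $\bt$ is binomial, and the mean squared error of its average is at most $\E[2/(n_\bt+1)]\leq2/(n_2\Prob_\bx(\bt))$. Hence $\E\|\muhat-\Pi\mu\|^2\leq4N/n$. Moreover,
\[
\|\mu-\Pi\mu\|\leq\|\mu-\Pi\widehat g\|\leq\|\mu-\widehat g\|+\|\widehat g-\Pi\widehat g\|.
\]
Combining these bounds with \eqref{eq:netrisk} and Lemma~\ref{lem:sampling}, we obtain
\[
\E\|\mu-\muhat\|^2\leq C\bigg(\sqrt{\frac pn}+\frac{N^{-2/s}}s+\frac Nn\bigg),\qquad s=s(N,p).
\]
For (b), take $N=\lceil\sqrt n\rceil$, so that $s\geq c\log n$. For (c), take $N=\lceil n^{p/(p+2)}\rceil$, and note that $n^{-1/2}\leq n^{-2/(p+2)}$ when $p\geq2$.
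\end{proof}

\section{Technical Lemmas}

\subsection{Sampling a Tree from a Network}

\begin{lemma}\label{lem:sampling}
Given a network $g$ of weight at most one and $N\geq2$, one can construct, without knowing $\Prob_\bx$, a random oblique tree with at most $N$ leaves such that
\[
\E\|g-\Pi g\|^2\leq C\,N^{-2/s}/s.
\]
Here $s=s(N,p)$, and $\Pi$ is conditional expectation under $\Prob_\bx$ given the leaf.
\end{lemma}

\begin{proof}
We first recall an argument of \citet{haussler1995}. Let $h_1,\dots,h_K$ be indicators of half-spaces, and let $\mathcal V\subseteq\{0,1\}^K$ be the set of values taken by $(h_1,\dots,h_K)$. By \eqref{eq:cells}, $p+1$ half-spaces produce fewer than $2^{p+1}$ patterns, so $\mathcal V$ has VC dimension at most $p$. A set $\mathcal W\subseteq\{0,1\}^K$ of VC dimension at most $p$ contains at most $p|\mathcal W|$ pairs at Hamming distance one \citep{hlw1994,haussler1995}. Let $\pi(v)$ be the probability of the pattern $v$. Summing over such pairs $\{v,v'\}$ of patterns with positive probability,
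\begin{equation}\label{eq:haussler}
\begin{aligned}
\sum_{i=1}^K\E\Var\big(h_i\mid(h_j)_{j\neq i}\big)
&=\sum_{\{v,v'\}}\frac{\pi(v)\pi(v')}{\pi(v)+\pi(v')}\leq\sum_{\{v,v'\}}\min\{\pi(v),\pi(v')\}\\
&\leq\int_0^1p\,\#\{v:\pi(v)>t\}\,dt=p.
\end{aligned}
\end{equation}

Write $g$ as in \eqref{eq:network}, with $V=\sum_{k\geq1}|w_k|\leq1$. We may assume $V>0$. For an integer $K\geq1$, draw $2K$ independent indices with probabilities $|w_k|/V$. Let $h_i$ be the indicator and $\sigma_i$ the sign of the weight in the $i$th draw. Form the tree that queries $h_1,\dots,h_{2K}$ in turn, skipping any query that is constant on the current node. Its leaves are the cells of these half-spaces, so there are at most $\Phi_p(2K)$ of them.

Let $\Pi_1$ be conditional expectation given $h_1,\dots,h_K$. The function
\[
\widetilde g=\Pi_1g+\frac VK\sum_{i=K+1}^{2K}\sigma_i(h_i-\Pi_1h_i)
\]
is constant on the leaves. Given the first $K$ draws, it has mean $g$ and its summands are independent. Therefore
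\[
\E\|g-\Pi g\|^2\leq\E\|g-\widetilde g\|^2\leq\frac1K\,\E\|h_{K+1}-\Pi_1h_{K+1}\|^2\leq\frac1K\min\Big\{1,\frac p{K+1}\Big\}.
\]
The last step uses \eqref{eq:haussler} for the first $K+1$ draws, together with their exchangeability.

It remains to choose $K$. If $N<4$, the tree with one leaf suffices. If $N\geq4$ and $N^{1/p}\leq4e$, take $K=\lfloor\frac12\log_2N\rfloor$. In this case $N^{1/s}\leq4e$, and the error is at most $C/\log N\leq CN^{-2/s}/s$. If $N^{1/p}>4e$, then $s=p$, and we take $K=\lfloor pN^{1/p}/(2e)\rfloor\geq2p$. Then $\Phi_p(2K)\leq(2eK/p)^p\leq N$, and the error is at most $p/K^2\leq CN^{-2/p}/p$.
\end{proof}

\subsection{Sampling without Replacement}

\begin{lemma}\label{lem:urn}
There is an absolute constant $c_0\in(0,1/4]$ with the following property. Let $1\leq u\leq\max\{1,m/2\}$, $j_0=\lfloor m/2\rfloor$ and $\gamma=\max\{1,\lfloor c_0\sqrt u\rfloor\}$. Let $Q_j$ be the law of the first $m-u$ entries of a vector drawn uniformly from those in $\{-1,1\}^m$ with exactly $j$ positive entries. Then the total variation distance between $Q_{j_0}$ and $Q_{j_0+\gamma}$ is at most $1/2$.
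\end{lemma}

\begin{proof}
Let $A_j$ be the number of positive entries observed under $Q_j$. Given this count, the observed vector is uniform, so it suffices to compare the laws of the counts.

Suppose $\gamma=1$. Observing fewer entries cannot increase the distance, so we may take $u=1$. Then $\Prob(A_{j_0}=j_0)=(m-j_0)/m$ and $\Prob(A_{j_0+1}=j_0)=(j_0+1)/m$. Both are at least $1/2$, which proves the claim.

Suppose $\gamma\geq2$. Then $64\leq u\leq m/2$, and every $j$ between $j_0$ and $j_0+\gamma$ lies in $[m/4,3m/4]$. The ratio $\Prob(A_{j+1}=a)/\Prob(A_j=a)$ is proportional to $(u-j+a)/(j+1-a)$, which increases with $a$. The distance between the two laws is therefore $\max_a\{\Prob(A_j\leq a)-\Prob(A_{j+1}\leq a)\}$. Changing a random negative entry to a positive one couples the counts so that $A_{j+1}\leq A_j+1$. Hence the distance is at most
\[
\max_a\Prob(A_j=a)=\max_a\frac{\beta_{m-u}(a)\,\beta_u(j-a)}{\beta_m(j)}\leq\frac{C_3}{\sqrt u},
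\]
where $\beta_\ell$ is the binomial mass function with $\ell$ trials and success probability $j/m$. Here we used the bounds $\max_a\beta_\ell(a)\leq C/\sqrt\ell$ and $\beta_m(j)\geq c/\sqrt m$ from Stirling's formula. Summing over $\gamma$ consecutive values of $j$ proves the lemma with $c_0=\min\{1/4,1/(2C_3)\}$.
\end{proof}

\subsection{A Function that Oscillates in Every Direction}

\begin{lemma}\label{lem:waves}
There is a positive integer $C_0$ such that the following holds for all $m\geq1$, with $J=C_0m^4$. There exist distinct frequencies $\bom_1,\dots,\bom_J\in\{1,\dots,J^3\}^m$ and signs $\sigma_1,\dots,\sigma_J$ such that
\begin{enumerate}
\item[(a)] for every unit vector $\bv\in\R^m$, at most $5m$ indices $k$ satisfy $|\bom_k^\Tr\bv|\leq1$;
\item[(b)] the function $F(\bz)=\sum_{k=1}^J\sigma_k\cos(2\pi\bom_k^\Tr\bz)$ satisfies $\|F\|_\infty\leq J/(48m)$.
\end{enumerate}
\end{lemma}

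\begin{proof}
Take $C_0\geq7$, and draw the frequencies independently and uniformly. Two of them coincide with probability at most $1/J$. The unit sphere has a net of radius $1/(J^3\sqrt m)$ with at most $(3J^3\sqrt m)^m\leq J^{4m}$ points. Since $|\bom_k|\leq J^3\sqrt m$, a failure of (a) produces a net point $\bv_0$ with $|\bom_k^\Tr\bv_0|\leq2$ for at least $5m$ indices. Some coordinate of $\bv_0$ has magnitude at least $1/\sqrt m$. Conditioning on the other coordinates of $\bom_k$, we get
\[
\Prob(|\bom_k^\Tr\bv_0|\leq2)\leq\frac{4\sqrt m+1}{J^3}\leq J^{-2}.
\]
Thus (a) fails with probability at most $J^{4m}J^{5m}J^{-10m}\leq1/J$. We can therefore fix distinct frequencies that satisfy (a).

For (b), we use the classical random sign argument of Salem and Zygmund. Draw the signs independently and uniformly. At any point, Hoeffding's inequality shows that $|F|$ exceeds $\sqrt{12mJ\log J}$ with probability at most $2J^{-6m}$. Hence some choice of signs obeys this bound at all $J^{5m}$ points of the grid of mesh $J^{-5}$ on the unit torus. The function $F$ is periodic and has Lipschitz constant at most $2\pi mJ^4\leq J^5$ in the maximum norm. It follows that $\|F\|_\infty\leq1+\sqrt{12mJ\log J}$. This is at most $J/(48m)$ for all $m$ once $C_0$ is large enough.
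\end{proof}

\subsection{Uniform Deviation Bound}

\begin{lemma}\label{lem:deviation}
Let Assumption~\ref{as:bounded} hold. Let $\mathcal C$ be either the class of functions bounded by one that are constant on the cells of some $K$ half-spaces, with $D=\Phi_p(K)+Kp$, or the class $\cT_N(1)$, with $D=Np$. Define
\[
\Delta=\sup_{h\in\mathcal C}\Big\{\|\mu-h\|^2-2\big(\|\by-h\|_n^2-\|\by-\mu\|_n^2\big)\Big\}.
\]
There is an absolute constant $C_2$ such that $\E\big[(\Delta-C_2D(\log n)/n)_+\big]\leq n^{-2}$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the largest covering number of $\mathcal C$ at radius $1/(40n)$ in the empirical $L_1$ norm of any $n$ points. Theorem 11.4 of \citet{gyorfi2002}, with their parameters set to $B=1$, $\epsilon=1/2$ and $\beta=1/n$, states that
\[
\Prob(\Delta>\alpha+1/n)\leq14\,\mathcal N\exp(-\alpha n/2568),\qquad\alpha>0.
\]
A half-space can divide $n$ points in at most $(n+1)^{p+1}\leq n^{4p}$ ways. Each value in $[-1,1]$ can be rounded with error less than $1/(40n)$ to one of $80n+1\leq n^8$ numbers. There are at most $4^N\leq n^{2N}$ binary trees with at most $N$ leaves. For either class, these counts give $\mathcal N\leq n^{14D}$. Integrating the tail bound completes the proof.
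\end{proof}

\end{document}
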